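\documentclass[11pt]{amsart}
\usepackage{mathpazo}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}

\newcommand{\F}{\Bbbk}
\newcommand{\sL}{\mathsf L}
\newcommand{\sD}{\mathsf D}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sC}{\mathsf C}
\newcommand{\bh}{\mathbf h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coalg}{Coalg}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title{A cocycle proof of the Conant--Kassabov theorem on the Johnson cokernel}
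\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Conant and Kassabov that the cokernel of the Johnson homomorphism maps to $H^{2n-3}(\Out(F_n);\overline{T(V)^{\otimes n}})$, with image containing every $[\lambda]_{\SP}\subset[\lambda]_{\GL}$ in the target when the genus is large. We write the map directly in terms of cochains on the spine of Outer space and show that it is a Lie algebra $1$-cocycle on symplectic derivations. Its kernel is then a Lie subalgebra, which contains the generators of the Johnson image for degree reasons. No operads or graph homology are needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma_{g,1}$ be a genus $g$ surface with one boundary circle, let $\F$ be a field of characteristic $0$, and put $V=H_1(\Sigma_{g,1};\F)$. Fix a symplectic basis $p_1,\dots,p_g,q_1,\dots,q_g$ for the intersection form $\la\cdot,\cdot\ra$. Write $\sL$ for the free Lie algebra on $V$, and $\sD_s$ for the space of derivations of $\sL$ that raise degree by $s$ and kill $\sum[p_i,q_i]$. The Johnson filtration of the mapping class group gives a graded Lie algebra $\sJ$ over $\F$, which the Johnson homomorphism $\tau$ embeds in $\sD^+=\bigoplus_{s\geq1}\sD_s$. The \emph{Johnson cokernel} is the graded $\SP(V)$-module $\sC=\sD^+/\tau\sJ$.

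Conant and Kassabov~\cite{CK} found that $\Out(F_n)$ acts on a quotient $\overline{T(V)^{\otimes n}}$ of the $n$th tensor power of the tensor algebra, and that the graded $\GL(V)$-modules
$$
W_n=H^{2n-3}\bigl(\Out(F_n);\overline{T(V)^{\otimes n}}\bigr)
$$
detect large families of representations in $\sC$. Our purpose is to give a simpler proof of their main theorem, which we state with explicit bounds on the genus. Here $[\lambda]_{\GL}$ and $[\lambda]_{\SP}$ are the irreducible representations attached to a partition $\lambda$.

\begin{theorem}[Conant--Kassabov]\label{thm:main}
Let $n\geq2$ and $g\geq3$. There is an $\SP(V)$-equivariant linear map $\sC\to W_n$ taking $\sC_s$ to the part of degree $s+2-2n$. If $\lambda$ has at most $g-n$ rows, in particular if $g\geq n+|\lambda|$, then for every submodule $[\lambda]_{\GL}\subset W_n$ the image contains $[\lambda]_{\SP}\subset[\lambda]_{\GL}$.
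\end{theorem}

The proof uses a piece of structure that plays no role in~\cite{CK}. Derivations of $\sL$ act on the coefficient module, so $W_n$ is a module over $\sD^+$. Regarding elements of $\sD^+$ as trees with leaves labeled by $V$, we define $\Theta_n\colon\sD^+\to W_n$ by contracting $n$ pairs of leaves in all possible ways, and prove the following.

\begin{theorem}\label{thm:cocycle}
For all $n\geq2$, all $g$, and all $X,Y\in\sD^+$,
$$
\Theta_n([X,Y])=X\cdot\Theta_n(Y)-Y\cdot\Theta_n(X).
$$
\end{theorem}

Thus $\ker\Theta_n$ is a Lie subalgebra. It contains $\sD_1$, since a tree with three leaves does not have two disjoint pairs of leaves, and so it contains $\tau\sJ$ by a theorem of Hain. The statement about the image is proved by writing down preimages of highest weight vectors.

\subsection{Comparison to existing work}
The proof in~\cite{CK} builds a cyclic operad from a Hopf algebra and identifies it, for $T(V)$, with an operad of hairy Lie trees. It then compares the associated graph complex with a quotient complex, and identifies the homology of the quotient with twisted cohomology of $\Out(F_n)$ by analyzing changes of maximal tree. Vanishing on $\tau\sJ$ is imported from Conant~\cite{C}, and surjectivity from the determination of the image of the trace by Conant, Kassabov and Vogtmann~\cite{CKV2}. We use none of these steps. Apart from textbook facts, we rely on Hain's theorem, the spine of Outer space, and the description of $\sD^+$ by trees, all of which the original proof also needs. We do not recover the other results of~\cite{CK}, on higher graph homology and on computations in rank $2$.

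Several of our ingredients are borrowed. The sum over pairs of leaves is the trace of~\cite{CKV1}, and our expansion of the trace of a bracket is the one that makes their trace a chain map. That paper also passes from hairy graphs to top-dimensional cubes of the spine, with $\Sym(V)$ in place of $T(V)$. Finding preimages by cutting edges and using unused basis vectors is an idea from~\cite{CKV1,CKV2}.

The model for Theorem~\ref{thm:cocycle} is the Enomoto--Satoh trace~\cite{ES}, the analogue of $\Theta_n$ for $n=1$, which is well known to be a cocycle; see for example~\cite{MS}. For $n\geq2$ the closest earlier statement is a formula in~\cite[\S3]{C} for the trace of a bracket with an element of $\sD_1$, with values in a space $\Omega_n(V)$ given by generators and relations. We have not seen Theorem~\ref{thm:cocycle} itself in the literature. More recently, Kuno and Sato~\cite{KS} have studied a refinement of $\Omega_2(V)$, and Naef and Willwacher~\cite{NW} have described the whole stable cokernel by commutative graph complexes. To our knowledge, this later work does not give another proof of Theorem~\ref{thm:main}.

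\section{Hopf algebras and free groups}\label{sec:hopf}

Fix $n\geq2$. Let $H=T(V)$ be the cocommutative Hopf algebra in which the elements of $\sL\subset T(V)$ are primitive, with coproduct $\Delta$, counit $\epsilon$ and antipode $S$. We obtain the coefficient module from a standard construction~\cite{P,Hab}.

Among cocommutative coalgebras the tensor product is the categorical product, and $H$ is a group object. So for such a coalgebra $C$, the set $\Coalg(C,H)$ of coalgebra maps is a group, and
$$
\Coalg(C,H^{\otimes E})=\Hom\bigl(F(E),\Coalg(C,H)\bigr),
$$
where $F(E)$ is the free group on a finite set $E$. By the Yoneda lemma, a homomorphism $f\colon F(E')\to F(E)$ induces a map
$$
f^*\colon H^{\otimes E}\to H^{\otimes E'},\qquad\text{and}\qquad (f_1f_2)^*=f_2^*f_1^*.
$$
To compute $f^*(\bigotimes h_e)$, write down the words $f(e')$ and replace the $i$th occurrence of $e^{\pm1}$ by the Sweedler component $(h_e)_{(i)}$ or its antipode, according to the exponent. A letter $e$ that never occurs contributes the scalar $\epsilon(h_e)$.

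\begin{definition}
Let $j,\kappa\colon F_n\to\la z\ra*F_n$ be the homomorphisms $j(\gamma)=\gamma$ and $\kappa(\gamma)=z\gamma z^{-1}$. Define $M=\overline{H^{\otimes n}}$ to be the cokernel of $\kappa^*-j^*$. In other words, $M$ is $H^{\otimes n}$ modulo the relations
$$
h_{(1)}h_1S(h_{(2)})\otimes\cdots\otimes h_{(2n-1)}h_nS(h_{(2n)})=\epsilon(h)\,h_1\otimes\cdots\otimes h_n.
$$
\end{definition}

\begin{lemma}\label{lem:module}\
\begin{enumerate}
\item Conjugate homomorphisms $f,f'\colon F_n\to F(E)$ induce the same map $H^{\otimes E}\to M$.
\item The formula $\psi\cdot m=(\psi^{-1})^*m$ defines an action of $\Out(F_n)$ on $M$.
\item Every $f^*$ commutes with the natural actions of $\GL(V)$ and $\Der(\sL)$. Hence these act on $M$ and on $W_n=H^{2n-3}(\Out(F_n);M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $f'=wfw^{-1}$, extend $f$ to $\tilde f$ by $z\mapsto w$. Then $f'^*-f^*=(\kappa^*-j^*)\tilde f^*$.

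(2) For $\psi\in\Aut(F_n)$ we have $\psi^*(\kappa^*-j^*)=(\kappa^*-j^*)(\mathrm{id}*\psi)^*$, so $\psi^*$ descends to $M$. Inner automorphisms act trivially by (1).

(3) The map $f^*$ is built from the Hopf operations, and $\GL(V)$ preserves these. A derivation $D$ of $\sL$ extends to $H$ and its tensor powers by the Leibniz rule. It satisfies $\Delta D=D\Delta$, $SD=DS$ and $\epsilon D=0$, since it is enough to check these identities on $V$, and $D(V)$ consists of primitive elements.
\end{proof}

The quotient $M$ and the substitution formula for the action are the same as in~\cite[\S4]{CK}.

\section{Graphs and cohomology classes}\label{sec:graphs}

In this section a \emph{graph} is finite and connected, has rank $n$, and has all valences at least $3$. Loops and separating edges are allowed. A \emph{marking} of $G$ is an isomorphism $\mu\colon F_n\to\pi_1(G)$ up to conjugation. The group $\Out(F_n)$ permutes the markings of $G$ simply transitively by $\mu\mapsto\mu\psi^{-1}$. An \emph{oriented forest} is an exterior product $\omega=\pm e_1\cdots e_k$ of edges whose union contains no cycle. We regard a forest as containing every vertex.

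\begin{theorem}[Culler--Vogtmann \cite{CuV}; see {\cite[\S3]{CoV}} for the cubes]
There is a contractible cube complex, the spine of Outer space, whose oriented cubes are the isomorphism classes of marked graphs with an oriented forest $(G,\mu,\omega)$. Its boundary operator is
$$
\partial(G,\mu,e_1\cdots e_k)=\sum_i(-1)^{i-1}\bigl((G/e_i,\mu,e_1\cdots\widehat{e_i}\cdots e_k)-(G,\mu,e_1\cdots\widehat{e_i}\cdots e_k)\bigr).
$$
The group $\Out(F_n)$ acts by changing the marking, with finite stabilizers and finitely many orbits of cubes.
\end{theorem}

The largest cubes have dimension $2n-3$, and come from maximal trees in trivalent graphs. Since the stabilizers are finite, the cubical chains over $\F$ form a projective resolution of the trivial module. So $W_n$ is the space of equivariant $M$-valued $(2n-3)$-cochains modulo the coboundaries of equivariant cochains.

\begin{definition}
Let $G$ have edge set $E$, and direct its edges. A \emph{labeling} of $G$ is a tensor $\bh=\bigotimes h_e\in H^{\otimes E}$, with the convention that reversing $e$ replaces $h_e$ by $S(h_e)$. By spelling loops as words in the edges, we view a marking as a homomorphism $\mu\colon F_n\to F(E)$ up to conjugacy. For an oriented forest $\omega$, define the cochain
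$$
c(G,\omega,\bh)=\sum_\mu\,(G,\mu,\omega)^\vee\otimes\mu^*\bh,
$$
where $\mu$ runs over all markings of $G$, and $\sigma^\vee$ is the cochain dual to the oriented cube $\sigma$. If $G$ is trivalent and $\omega$ is a maximal tree, let $[G,\omega,\bh]\in W_n$ be the class of this cochain.
\end{definition}

Here $\mu^*\bh\in M$ is well defined by Lemma~\ref{lem:module}(1). It does not depend on the directions of the edges, because $e\mapsto e^{-1}$ induces $S$. Each cube occurs finitely often in the sum, and the cochain is equivariant because $(\mu\psi^{-1})^*\bh=\psi\cdot\mu^*\bh$. By Lemma~\ref{lem:module}(3), the linear map $\bh\mapsto[G,\omega,\bh]$ commutes with $\GL(V)$ and $\Der(\sL)$.

\begin{proposition}\label{prop:relations}
The classes $[G,\omega,\bh]$ span $W_n$ and satisfy the following relations.
\begin{enumerate}
\item Let $w$ be a vertex and $a\in\sL$. For each of the three directed edges $e$ leaving $w$, let $\bh^e$ be obtained from $\bh$ by replacing $h_e$ with $ah_e$. Then $\sum_e[G,\omega,\bh^e]=0$.
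\item Let $G$ be trivalent except for one vertex of valence $4$, and let $\omega$ be a maximal tree. Let $G_1,G_2,G_3$ be the three expansions of that vertex into an edge $e$, and label $e$ by $1$. Then $\sum_i[G_i,e\omega,\bh]=0$.
\item Let $G$ be trivalent and let $\omega$ be a forest with two components. Then $\sum_e[G,e\omega,\bh]=0$, where $e$ runs over the edges joining the two components.
\end{enumerate}
\end{proposition}

\begin{proof}
The homomorphism $F(E)\to F(E-e)$ that kills $e$ induces the map that inserts the label $1$ at $e$. So collapsing a non-loop edge labeled $1$ does not change $\mu^*\bh$. Applying this to a maximal tree shows that $\mu^*\colon H^{\otimes E}\to M$ is onto. An equivariant cochain $\varphi$ supported on the orbit of $\sigma=(G,\mu,\omega)$ is a multiple of $\sum_\psi(\psi\sigma)^\vee\otimes\psi\cdot\varphi(\sigma)$, and is therefore a combination of cochains $c(G,\omega,\bh)$. This proves that the classes span.

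For (1), let $j\colon F(E)\to\la z\ra*F(E)$ be the inclusion. Let $f$ be the homomorphism that multiplies an edge on the left by $z$ if it starts at $w$, and on the right by $z^{-1}$ if it ends at $w$. Base $G$ at a vertex other than $w$. The letters $z$ cancel along every based loop, so $f\mu=j\mu$. Since $a$ is primitive, $f^*(a\otimes\bh)=\sum_e\bh^e$ and $j^*(a\otimes\bh)=0$. Hence $\sum_e\mu^*\bh^e=0$ for every $\mu$.

For (2) and (3), consider the cubes having $(G,\mu,\omega)$ as a codimension one face. They arise by expanding a vertex into a new forest edge, with incidence $+1$, or by adding an edge of $G$ to the forest, with incidence $-1$; in both cases they are oriented by $e\omega$. Each such move counts once, because a marked graph has no nontrivial automorphisms. Only the first kind of move is possible in (2), and only the second in (3). So each sum is represented by the coboundary of $\pm c(G,\omega,\bh)$.
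\end{proof}

\section{The trace cocycle}\label{sec:trace}

\subsection{Trees}
A \emph{tree} will have vertices of valence $1$ and $3$, a cyclic order at each trivalent vertex, and a label $\ell_x\in V$ at each leaf $x$. A \emph{branch} is a tree in which one leaf is an unlabeled root. It is either a single edge, or has the form $[a,b]$, meaning that its root edge $e$ meets two branches in the cyclic order $(e,a,b)$. A branch thus represents an element of $\sL$, which we denote by the same letter. We write $(a,b,c)$ for the tree in which three branches meet in this cyclic order.

Let $t_x$ be the branch obtained from a tree $t$ by making the leaf $x$ the root. We identify $t$ with the derivation
$$
v\mapsto\sum_x\la\ell_x,v\ra\,t_x\qquad(v\in V).
$$
It is standard~\cite{L} that this identifies $\sD_s$ with the span of the trees with $s+2$ leaves, modulo multilinearity, the relation AS that reversing one cyclic order changes the sign, and the relation IHX:
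\begin{equation}\label{eq:ihx}
([a,b],c,d)+([b,c],a,d)+([c,a],b,d)=0.
\end{equation}
For an ordered pair of leaves $\alpha=(x,y)$, put $\la\alpha\ra=\la\ell_x,\ell_y\ra$. To \emph{glue} $\alpha$ is to fuse the edges at $x$ and $y$ into one edge. If $x\in t$ and $y\in u$, gluing gives a tree $t\cup_\alpha u$, and the commutator of derivations is
\begin{equation}\label{eq:bracket}
[t,u]=\sum_{\alpha=(x,y),\ x\in t,\ y\in u}\la\alpha\ra\;t\cup_\alpha u.
\end{equation}

We need to convert cyclic orders into an ordering of edges. The following is an explicit form of the conversion in~\cite{CoV}. Work in the exterior algebra on the edges, and identify each leaf with its edge. For a branch with root edge $e$, define $o(a)=e$ if it is a single edge, and $o([a,b])=e\,o(a)o(b)$ otherwise. For a tree $t=(a,b,c)$, define
$$
o(t)=o(a)o(b)o(c).
$$
Let $\iota_x$ be the odd derivation that sends $x$ to $1$ and all other edges to $0$, and put $\iota_{(x,y)}=\iota_y\iota_x$. The operators $\iota_\alpha$ are even and commute with each other, and $\iota_{(y,x)}=-\iota_{(x,y)}$.

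\begin{lemma}\label{lem:sign}
The element $o(t)$ depends only on $t$, and changes sign when one cyclic order is reversed. If $t$ and $u$ each have at least three leaves and $e$ is the glued edge of $t\cup_\alpha u$, then
$$
o(t\cup_\alpha u)=e\,\iota_\alpha\bigl(o(t)o(u)\bigr).
$$
\end{lemma}

\begin{proof}
Each $o(a)$ has odd degree, so $o(a)o(b)o(c)$ is alternating in $a,b,c$. Seen from the two ends of an internal edge $e$, a tree has the forms $([a,b],c,d)$ and $([c,d],a,b)$. Both give
\begin{equation}\label{eq:o}
e\,o(a)o(b)o(c)o(d).
\end{equation}
This proves the first sentence. For the second, write $\alpha=(x,y)$, $t=(x,a,b)$ and $u=(y,c,d)$. Then $t\cup_\alpha u=([a,b],c,d)$ and $o(t)o(u)=xy\,o(a)o(b)o(c)o(d)$.
\end{proof}

\subsection{Definition of the trace}
A \emph{$k$-pairing} is a set $P$ of $k$ disjoint ordered pairs of leaves. Put $\la P\ra=\prod_{\alpha\in P}\la\alpha\ra$ and $\iota_P=\prod_{\alpha\in P}\iota_\alpha$. Let $t_P$ be the union of the paths in $t$ between leaves that occur in $P$, regarded as a tree by forgetting its bivalent vertices. The rest of $t$ consists of branches hanging from the edges of $t_P$.

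\begin{definition}\label{def:theta}
Let $P$ be an $n$-pairing on $t$. Gluing its pairs turns $t_P$ into a trivalent graph $G$ of rank $n$, in which the internal edges of $t_P$ form a maximal tree. If a directed edge $e$ of $G$ passes the hanging branches $a_1,\dots,a_k$ in this order, label it by
$$
h_e=(\pm a_1)\cdots(\pm a_k)\in H.
$$
The sign of $a_i$ is $+$ exactly when the cyclic order at its foot is (incoming, $a_i$, outgoing). Reversing $e$ applies $S$ to $h_e$, so this is a labeling $\bh$ of $G$. Set
$$
\theta(t,P)=[G,\ \iota_P\,o(t_P),\ \bh]\in W_n,\qquad
\Theta_n(t)=\sum_P\la P\ra\,\theta(t,P).
$$
The sum is over $n$-pairings up to reversal of pairs. This makes sense because reversing a pair changes the signs of both $\la P\ra$ and $\theta(t,P)$.
\end{definition}

\begin{lemma}\label{lem:ihx}
For fixed $P$, the class $\theta(t,P)$ satisfies AS and IHX. Hence $\Theta_n$ is a well-defined $\SP(V)$-equivariant linear map $\sD^+\to W_n$, taking $\sD_s$ to degree $s+2-2n$.
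\end{lemma}

\begin{proof}
Reversing the cyclic order at a trivalent vertex of $t_P$ negates $o(t_P)$. Doing so at any other vertex negates one label. This proves AS.

Modulo AS, the left side of~\eqref{eq:ihx} is alternating in $a,b,c,d$. So there are four cases, according to which of these branches contain paired leaves.
\begin{itemize}
\item \emph{Only $d$.} The three terms differ inside one hanging branch, and cancel by the Jacobi identity.
\item \emph{Only $c$ and $d$.} The terms differ only in one factor of one label. Read from $d$ towards $c$, this factor is $[a,b]$, $-ab$ and $ba$ respectively. These add up to $0$ in $H$.
\item \emph{Only $a$, $b$ and $c$.} The terms have the same tree $t_P$, in which these three branches meet at a vertex $w$. They insert the factor $-d$ at the start of the three directed edges leaving $w$, and cancel by Proposition~\ref{prop:relations}(1).
\item \emph{All four.} The three graphs are the expansions of a $4$-valent vertex into an edge $e$ labeled $1$. Since~\eqref{eq:o} is unchanged by cyclic permutations of $a,b,c$, their maximal trees are all oriented by the same product $e\omega$. The terms cancel by Proposition~\ref{prop:relations}(2).
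\end{itemize}
Finally, $\la P\ra$ is multilinear and $\SP(V)$-invariant in the labels of the $2n$ paired leaves, while $\theta(t,P)$ is multilinear and $\GL(V)$-equivariant in the other $s+2-2n$ labels.
\end{proof}

\subsection{The cocycle identity}
Let $t$ and $u$ be trees and let $Q$ be an $(n+1)$-pairing on $t\sqcup u$. Let $Q'\subset Q$ be the set of pairs with one leaf in each tree. Assume that $Q'$ is nonempty and that its pairs have their first leaf in $t$. Put
$$
R(Q)=\sum_{\alpha\in Q'}\theta(t\cup_\alpha u,\ Q-\alpha).
$$

\begin{lemma}\label{lem:cancel}
If $t$ and $u$ each contain at least two paired leaves, then $R(Q)=0$.
\end{lemma}

\begin{proof}
The hypothesis gives $(t\cup_\alpha u)_{Q-\alpha}=t_Q\cup_\alpha u_Q$ for every $\alpha\in Q'$. So all terms have the same labeled graph $(G,\bh)$, obtained by gluing all of $Q$. Only the oriented maximal tree varies.

Suppose first that both trees contain at least three paired leaves. Let $e_\alpha$ be the edge of $G$ obtained by gluing $\alpha$. By Lemma~\ref{lem:sign}, the term indexed by $\alpha$ is $[G,e_\alpha\omega,\bh]$, where $\omega=\iota_Q(o(t_Q)o(u_Q))$. This $\omega$ is a forest with two components, and the edges joining them are exactly the $e_\alpha$ with $\alpha\in Q'$. So the sum vanishes by Proposition~\ref{prop:relations}(3).

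Suppose next that $t$ contains just two paired leaves, so that $Q'=\{(x,y),(x',y')\}$. Then $t_Q$ is a single edge, and gluing it to $u_Q$ merely prolongs a leaf. Thus in both terms $t_Q\cup_\alpha u_Q$ is $u_Q$. The remaining pair of $Q'$ becomes $(y,y')$ in one term and $(y',y)$ in the other, so the two terms cancel. The same argument applies if $u$ contains just two paired leaves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cocycle}]
We may assume that $X=t$ and $Y=u$ are trees. By~\eqref{eq:bracket} and Definition~\ref{def:theta},
$$
\Theta_n([t,u])=\sum_Q\la Q\ra\,R(Q),
$$
where $Q$ is as above, taken up to reversal of the pairs outside $Q'$. By Lemma~\ref{lem:cancel}, we need only consider those $Q$ for which one of the trees contains a single paired leaf. This cannot happen for both trees at once.

If it happens for $t$, then $Q$ consists of an $n$-pairing $P$ on $u$ and a pair $(x,y)$ with $x\in t$ and $y\in u$. The class $R(Q)$ is obtained from $\theta(u,P)$ by substituting $t_x$ for $\ell_y$ in the labeling. Summing over $x$ with the coefficients $\la\ell_x,\ell_y\ra$ applies the derivation $t$ to $\ell_y$. Summing next over the leaves $y$ not used by $P$ gives $t\cdot\theta(u,P)$, by the Leibniz rule. So these $Q$ contribute $t\cdot\Theta_n(u)$.

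In the same way, since $\la\ell_x,\ell_y\ra=-\la\ell_y,\ell_x\ra$, the $Q$ with a single paired leaf in $u$ contribute $-u\cdot\Theta_n(t)$.
\end{proof}

\section{Application to the Johnson cokernel}

The only fact we need about the mapping class group is the following.

\begin{theorem}[Hain \cite{Ha}]
For $g\geq3$, the Lie algebra $\tau\sJ$ is generated by $\sD_1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:cocycle}, $\ker\Theta_n$ is a Lie subalgebra of $\sD^+$. It contains $\sD_1$, because a tree with three leaves has no $n$-pairing. By Hain's theorem, $\Theta_n$ descends to $\sC$. Its equivariance and degree are given by Lemma~\ref{lem:ihx}.

Now let $[\lambda]_{\GL}\subset W_n$, where $\lambda$ has $r\leq g-n$ rows. Let $\xi$ be its highest weight vector for the ordered basis $p_1,\dots,p_g,q_g,\dots,q_1$. The submodule $[\lambda]_{\SP}$ is generated by $\xi$ under $\SP(V)$ (see~\cite[\S17.3]{FH}), so it is enough to show that $\xi$ lies in the image.

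By Proposition~\ref{prop:relations}, $W_n$ is spanned by classes $[G,\omega,\bh]$ whose labels are monomials in the basis. These are weight vectors for the diagonal torus of $\GL(V)$. Hence $\xi$ is a combination of those of weight $\lambda$, whose labels involve only $p_1,\dots,p_r$.

Given such a class, attach leaves along each edge of $G$ so as to spell its label. Cut the $n$ edges outside the maximal tree, and label the two ends of the $i$th cut by $p_{r+i}$ and $q_{r+i}$. With any choice of cyclic orders, this is a tree $t$. The only pairs of its leaves with nonzero contraction are the $n$ pairs created by the cuts. So the sum defining $\Theta_n(t)$ reduces to one term, and $\Theta_n(t)=\pm[G,\omega,\bh]$.
\end{proof}

\begin{remark}
In~\cite{CK} the invariant is presented as Conant's trace $\Tr^C$ followed by a surjection $\Omega_n(V)\to W_n$. Our map has this form too. The space $\Omega_n(V)$ of~\cite{C} is spanned by pairs $(t,P)$ with labels on the unpaired leaves only, and the rank $n$ part of $\Tr^C(t)$ is $\sum_P\la P\ra(t,P)$. The relations are multilinearity, AS, IHX, a sign for reversing a pair, and the formal sums underlying $R(Q)$ when $t$ has three leaves, at least two of them paired. By Lemmas~\ref{lem:ihx} and~\ref{lem:cancel}, $\theta$ descends to $\Omega_n(V)$, and $\Theta_n=\theta\circ\Tr^C$. Cutting edges as above shows that $\theta$ is onto.
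\end{remark}

\begin{remark}
A tree with fewer than $2n$ leaves has no $n$-pairing. So the same proof shows that $\Theta_n$ vanishes on the Lie subalgebra generated by $\sD_1,\dots,\sD_{2n-3}$, and Theorem~\ref{thm:main} remains true with $\sC$ replaced by the quotient of $\sD^+$ by this subspace.
\end{remark}

\end{document}
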